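# A short proof of the hypertriangle counting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul-Pena, Surianarayanan, Chakrabarty and Seshadhri showed that all 26 patterns of three connected hyperedges can be counted in time $O(r^2\sum_v d_v(d_v^+)^2)$ and linear space. Their proof uses eight counting procedures and ten pattern-specific identities. We give a self-contained proof that uses one subroutine, two loops and one identity, and never examines an individual pattern. It also improves the factor $r^2$ to $r$.

## 1. Introduction

Let $G=(V,E)$ be a hypergraph with $m$ distinct nonempty edges, rank $r=\max_e|e|$ and size $h=|V|+\sum_e|e|$. Let $d_v$ be the number of edges containing $v$. Given a linear order on $V$, put
$$N^+(v)=\{e\in E: v\in e,\ v\ne\max e\},\qquad d_v^+=|N^+(v)|.$$
The *hyperedge degeneracy* of $G$ is
$$\kappa=\max_{\emptyset\ne W\subseteq V}\ \min_{v\in W}\deg_W(v),\qquad\text{where}\quad \deg_W(v)=|\{e\in E: v\in e,\ |e\cap W|\ge2\}|.$$

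The *pattern* of three edges records which of the seven regions of their Venn diagram are nonempty, up to permuting the edges. Connected triples of distinct edges have 26 possible patterns [2]. The problem is to count the triples with each pattern. We use the word RAM with $\Theta(\log h)$-bit words.

### Previous results

Lee, Ko and Shin [2] introduced the problem and solved it by enumerating connected triples, of which there can be $\Theta(m^3)$. Yin et al. [3] gave algorithms that are faster in practice for the 20 pairwise-intersecting patterns. The best previous bound in terms of out-degrees is the main theorem of [1].

> **Theorem (Paul-Pena, Surianarayanan, Chakrabarty, Seshadhri).** The counts of all 26 patterns can be computed in time $O(r^2\sum_v d_v(d_v^+)^2)=O(hr^2\kappa^2)$ and space $O(h)$.

Here the order is a degeneracy order, and every edge is assumed to have at least two vertices. After finding the order, the proof in [1] runs eight procedures. They handle hyperedge degrees, ancestors and descendants, triangle-based patterns, pairs of ancestors, stars, extended stars, local in-degrees, and complement counts. Sixteen patterns are enumerated, and the other ten are recovered from ten identities derived by case analysis.

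I know of no other proof. Krishnakumar and Roth [4] obtain time $f(r)\,\widetilde O(m^2)$ for every pattern, for some computable $f$, and time $f(r)\,\widetilde O(h)$ for the patterns that force one edge to contain another. These bounds do not imply the theorem. Bressan et al. [5] give a data structure that can speed up the classification of a single triple within the algorithm of [1].

### What is new

We give a much shorter proof of the following stronger statement.

> **Theorem 1.** Given $G$ and any linear order on $V$, the counts of all 26 patterns can be computed deterministically in time
> $$O\Big(h+r\sum_v d_v(d_v^+)^2\Big)$$
> and space $O(h)$. An order with $d_v^+\le\kappa$ for all $v$ can be found in time $O(h)$. For this order the running time is $O(h+hr\kappa^2)$.

Theorem 1 allows singleton edges. If there are none, as in [1], then $\sum_e|e|\le 2\sum_v d_v^+$. The additive term $h$ then pays only for reading isolated vertices, a cost left implicit in [1].

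The idea is to fix an edge $e$ and merge all vertices outside it into one point. Few distinct edges remain, so we can afford to examine all pairs $f,g$ of them. The merging hides whether $f$ and $g$ meet outside $e$, but the resulting ambiguity is triangular. Back-substitution resolves it once we have counted the triples in which *every* two edges meet outside the third. Those triples can be counted like triangles in a graph.

**Credit.** The orientation and the parameter $\kappa$ come from [1]. That paper also uses the fact that an edge outside $\bigcup_{v\in e}N^+(v)$ can meet $e$ only in its own last vertex. Our Step 2 is a triangle search in the manner of Chiba and Nishizeki [6], and Section 5 is the peeling algorithm of Matula and Beck [7]; both were adapted to hypergraphs in [1]. Tables of traces with multiplicities are used for sparse graphs in [8, 9]. Triangular systems, and cutting a pattern and then correcting for overlaps, are standard in subgraph counting [10, 11]. The new ingredient is the uniform reduction in Lemma 2, which Lemma 3 makes efficient. The proof relies on no cited result.

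## 2. One identity for all patterns

Given sets $A_1,A_2,A_3$, the *label* of a point $x$ in their union is $\{i:x\in A_i\}$. We write labels as $1$, $23$, $123$ and so on. The *type* $\tau(A_1,A_2,A_3)$ is the set of labels that occur. There are at most $2^7$ types. Define
$$c(T)=|\{(e,f,g)\in E^3:\tau(e,f,g)=T\}|.$$
These triples are ordered and may repeat an edge. Permuting the indices $1,2,3$ in $T$ does not change $c(T)$.

The type determines which of the three edges are equal and which intersect. So each of the 26 patterns is an orbit of types under index permutations, and its count is $\frac16\sum c(T)$, summed over the orbit. It therefore suffices to compute every $c(T)$.

Call the labels $12,13,23$, and the points that carry them, *double*. Call a type, or a triple of that type, *cyclic* if all three double labels occur.

Let $*$ be a new point, placed last in the order. For $S\subseteq V$, the *collapse* $g_S$ of an edge $g$ is its image under the map that fixes the vertices of $S$ and sends all other vertices to $*$. Define
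$$w(T)=|\{(e,f,g)\in E^3:\tau(e,f_e,g_e)=T\}|.$$

**Lemma 2.** *Given all values of $w$, and the values of $c$ on cyclic types, all values of $c$ can be computed with $O(1)$ arithmetic operations.*

*Proof.* For a type $T$, form $\overline T$ by replacing the labels that do not contain $1$, if there are any, by their union. When we pass from $(e,f,g)$ to $(e,f_e,g_e)$, the points of $e$ keep their labels and $*$ receives the union of all other labels. Hence $\tau(e,f_e,g_e)=\overline{\tau(e,f,g)}$, and so
$$c(T)=w(\overline T)-\sum_{U\ne T,\ \overline U=\overline T}c(U).\tag{1}$$

We compute $c(T)$ in decreasing order of the number of double labels in $T$. The values for three double labels are given. If $T$ has fewer, we may assume by symmetry that $23\notin T$.

Suppose $\overline U=\overline T$. Then $U$ and $T$ have the same labels containing $1$, and their remaining labels have the same union. If $23\notin U$, the remaining labels of both types are singletons. They are then determined by their union, so $U=T$.

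Thus every $U$ in the sum in (1) contains $23$ as well as all double labels of $T$. Its count is already known, and (1) gives $c(T)$. ∎

## 3. One subroutine

In time $O(h)$ we sort all edges, by scanning $V$ in order and appending each vertex to the edges that contain it. For each $v$ we also record $d_v$, the list $N^+(v)$, and the edge $\{v\}$ if it exists. Scratch arrays indexed by vertices or edges are allocated once and are cleared after each use by revisiting the entries touched.

For $S\subseteq V$ put
$$D(S)=|S|+\sum_{v\in S}d_v^+ .$$
A *table* $L(S)$ is a list of entries $(A,a)$, each standing for $a\ge 0$ copies of a nonempty sorted set $A$, which together make up the multiset $\{g_S:g\in E\}$. The same set may appear in several entries.

**Lemma 3.** *Given a nonempty sorted set $S\subseteq V$, a table $L(S)$ can be built in time $O(D(S))$. In particular, its number of entries and the total size of its sets are $O(D(S))$.*

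*Proof.* Scan $S$ in order. Append each $v\in S$ to a list kept for the edge $g$, for every $g\in N^+(v)$, and also for $g=\{v\}$ if that is an edge. Let $F$ be the set of edges touched.

For each $g\in F$, append $\max g$ if it lies in $S$ and is not yet listed. The list is now $g\cap S$. Append $*$ if the list is shorter than $|g|$, and output the entry $(g_S,1)$.

An edge $g\notin F$ satisfies $g\cap S\subseteq\{\max g\}$ and is not a singleton inside $S$. So its collapse is either $\{v,*\}$ for some $v\in S$, or $\{*\}$. For each $v\in S$, output $\{v,*\}$ with multiplicity
$$d_v-|\{g\in F:v\in g\}|.$$
One pass over the lists gives all these numbers. Finally, output $\{*\}$ with the multiplicity that brings the total to $m$. Each stage takes time $O(D(S))$. ∎

## 4. The algorithm

All counters start at zero.

> **Step 1.** For each $e\in E$, build $L(e)$. For each ordered pair of its entries $(A,a),(B,b)$, including an entry paired with itself, add $ab$ to $w(\tau(e,A,B))$.
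>
> **Step 2.** For each $u\in V$ and each $(e,f)\in N^+(u)^2$, build $L(e\cup f)$. For each entry $(C,k)$ such that $(e,f,C)$ is cyclic and its first double point is $u$, add $k$ in turn to $c(\tau(e,f,C))$, $c(\tau(f,C,e))$ and $c(\tau(C,e,f))$.
>
> **Step 3.** Compute the remaining values of $c$ by Lemma 2.

**Correctness.** Step 1 computes $w$ by definition. It remains to show that Step 2 computes $c$ on cyclic types.

Call a cyclic triple $(e,f,g)\in E^3$ *normal* if its first double point $u$ has label $12$. Exactly one of the three rotations of any cyclic triple is normal. In a normal triple, $e$ contains a point labelled $13$ and $f$ contains a point labelled $23$. Both points come after $u$, so $e,f\in N^+(u)$.

Replacing $g$ by $g_{e\cup f}$ merges only points labelled $3$, so it changes neither the type nor the double points. Every normal triple therefore passes the test in Step 2 exactly once, at its first double point. Conversely, a triple that passes the test is normal, because $u\in e\cap f$. Crediting the three rotations thus counts every cyclic triple exactly once.

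**Time for Step 1.** All points of $A\cup B$ other than $*$ lie in $e$. So merging $A$ and $B$ gives the labels of their points, and the label $1$ occurs exactly when $|(A\cup B)\setminus\{*\}|<|e|$. Hence $\tau(e,A,B)$ is found in time $O(|A|+|B|)$. By Lemma 3, the total over all pairs of entries of $L(e)$ is $O(D(e)^2)$.

**Time for Step 2.** Given $(u,e,f)$, first mark the vertices of $e$ and $f$, and form the sorted sets $e\cap f$ and $e\cup f$. Each entry $(C,k)$ can then be handled in time $O(|C|)$:

- One pass over $C$ counts its points in $e\cap f$, in $e\setminus f$, in $f\setminus e$, and outside $e\cup f$. Subtraction gives the sizes of the other three regions.
- The double points form the symmetric difference of $e\cap f$ and $C\setminus\{*\}$. The first of them is found where these two sorted lists first differ.

By Lemma 3, the cost for $(u,e,f)$ is $O(D(e)+D(f))$. Moreover,
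$$\sum_u\ \sum_{e,f\in N^+(u)}\big(D(e)+D(f)\big)\le 2\sum_e D(e)\sum_{u\in e}d_u^+\le 2\sum_e D(e)^2 .$$

**Total time.** We have shown that the algorithm takes time $O(h+\sum_e D(e)^2)$. Every vertex of $e$ except its last has $d_v^+\ge1$, so $D(e)\le 1+2\sum_{v\in e}d_v^+$. By Cauchy–Schwarz,
$$\sum_e D(e)^2\le\sum_e\Big(2+8r\sum_{v\in e}(d_v^+)^2\Big)=2m+8r\sum_v d_v(d_v^+)^2 .$$

**Space.** We store the input, the scratch arrays, a constant number of counters of value at most $m^3$, and one table at a time. Since $D(S)\le h$ for every $S$, the space is $O(h)$.

This proves the first assertion of Theorem 1.

## 5. The order

Start with $W=V$ and repeatedly remove a vertex $v\in W$ that minimizes $\deg_W(v)$. Order the vertices by time of removal. Just before $v$ is removed, $\deg_W(v)$ counts the edges containing $v$ and a later vertex. Hence $d_v^+=\deg_W(v)\le\kappa$.

To implement this, keep a counter $|e\cap W|$ for each edge, and keep the vertices of $W$ in doubly linked buckets indexed by $\deg_W$. We find $v$ by scanning the buckets upward from $0$, and then decrement the counters of its edges. This costs $O(1+d_v)$. When the counter of an edge drops to $1$, we scan that edge to find its remaining vertex and move this vertex down one bucket. That happens at most once per edge, so the total time and space are $O(h)$.

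For this order, $\sum_v d_v(d_v^+)^2\le h\kappa^2$. This completes the proof of Theorem 1. ∎

## 6. A by-product

The conclusion of [1] proposes handling size conditions on the seven regions, as in the ternary motifs of [12]. For fixed thresholds, the same proof does this. Let the *$t$-type* of a triple record the size of each region, capped at $t$.

**Corollary 4.** *For each fixed $t\ge1$, the number of triples of every $t$-type can be computed within the bounds of Theorem 1.*

*Proof.* Use $t$ new points in place of $*$, and let $g_S$ consist of $g\cap S$ and the first $\min(t,|g\setminus S|)$ new points.

The $t$-type of $(e,f_e,g_e)$ now encodes exactly the capped sizes of the four regions inside $e$, of $f\setminus e$, and of $g\setminus e$. These six numbers are determined by the $t$-type of $(e,f,g)$, and they determine it when the label $23$ is absent. So (1) holds with this map in place of $T\mapsto\overline T$, and the induction in Lemma 2 is unchanged.

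In Lemma 3, the collapse of an edge $g\notin F$ is determined by $g\cap S$ and $\min(t+1,|g|)$. We perform the subtractions separately for each of the $t+1$ capped sizes, using degrees and edge totals precomputed for that size.

Finally, replacing $g$ by $g_{e\cup f}$ preserves the $t$-type and the double points. Section 4 therefore applies with the new points in place of $*$. ∎

## References

1. D. Paul-Pena, V. Surianarayanan, D. Chakrabarty, C. Seshadhri. *Counting hypertriangles through hypergraph orientations.* arXiv:2601.03573, 2026.
2. G. Lee, J. Ko, K. Shin. *Hypergraph motifs: concepts, algorithms, and discoveries.* PVLDB 13, 2020. arXiv:2003.01853.
3. H. Yin, K. Wang, W. Zhang, Y. Zhang, R. Wu, X. Lin. *Efficient computation of hyper-triangles on hypergraphs.* PVLDB 18(3), 729–742.
4. M. Krishnakumar, M. Roth. *The fine-grained complexity of counting hypergraph motifs.* arXiv:2607.05040, 2026.
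5. M. Bressan, S. Clemente, G. Fumagalli, D. Paul-Pena, C. Seshadhri. *The power of bidegeneracy for hypergraph data structures.* arXiv:2611.04900, 2026.
6. N. Chiba, T. Nishizeki. *Arboricity and subgraph listing algorithms.* SIAM J. Comput. 14(1), 210–223, 1985.
7. D. W. Matula, L. L. Beck. *Smallest-last ordering and clustering and graph coloring algorithms.* J. ACM 30(3), 417–427, 1983.
8. P. G. Drange, P. Greaves, I. Muzi, F. Reidl. *Computing complexity measures of degenerate graphs.* IPEC 2023. arXiv:2308.08868.
9. C. Awofeso, P. G. Drange, P. Greaves, O. Lachish, F. Reidl. *Efficient trace frequency queries in sparse graphs.* arXiv:2511.22289, 2025.
10. T. Hočevar, J. Demšar. *Combinatorial algorithm for counting small induced graphs and orbits.* arXiv:1601.06834, 2016.
11. A. Pinar, C. Seshadhri, V. Vishal. *ESCAPE: efficiently counting all 5-vertex subgraphs.* WWW 2017. arXiv:1610.09411.
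12. G. Lee, S. Yoon, J. Ko, H. Kim, K. Shin. *Hypergraph motifs and their extensions beyond binary.* VLDB Journal, 2024. arXiv:2310.15668.
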